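\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\TIM}{{\bf TIM}}
\newcommand{\IC}{{\bf IC}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\QED}{\hfill\rule{1.5ex}{1.5ex}\medskip}
\allowdisplaybreaks

\begin{document}
\title{Wired Topological Interference Management and Index Coding:\\ Equivalence beyond Linear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jafar showed that index coding gives an outer bound for topological interference management, and that the two problems are equivalent when both are restricted to linear schemes. For wired networks we remove the restriction to linear schemes. To every topology and every finite field we associate an explicit index coding problem with auxiliary messages of fixed rates. The closure of the set of rates that are achievable alongside the auxiliary messages is exactly the capacity region of the network. If the auxiliary rates need only be approached, one obtains exactly the capacity region of the network with a helper of vanishing rate. Conversely, every index coding capacity region is an affine slice of the capacity region of a wired network, over any finite field, and of the degrees of freedom region of a wireless network. The main tool is a rigidity theorem with polynomial bounds: a dense set of tuples obeying the functional dependencies of a projective geometry over $\F_p$ has, on a subgeometry, a dense part that is linear after relabeling.
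\end{abstract}

\section{Introduction}
Topological interference management (TIM), introduced by Jafar \cite{Jafar}, asks what an interference network can carry when its transmitters know only which channel coefficients vanish. The question concerns capacity in the wired setting and degrees of freedom (DoF) in the wireless setting. The main result of \cite{Jafar} relates it to the index coding problem whose antidotes are the missing links. The index coding capacity region is an outer bound, and the two problems have the same linear solutions (Theorems 4.1 and 4.2 of the arXiv version).

Linear schemes do not always achieve the index coding capacity \cite{RSG,BKL,MCJ}, so this equivalence stops short of capacity. Here we ask for an equivalence that holds for all codes.

\subsection{Wired Networks and Non-linear Codes}
An index encoder sees all messages and may compute any function of them. A wired network can only add signals that were formed separately. A reduction from TIM to index coding must therefore force an arbitrary index code to perform addition over a given finite field, using nothing but demands and antidotes.

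\subsubsection{Example}
Take three messages of $n$ symbols each, and let each be desired by a destination that knows the other two. Suppose a broadcast of $n$ symbols suffices with no errors. Then the triples of messages that produce a given broadcast form a Latin square. Further messages and destinations can impose identities on this square that turn it into an addition table.

However, a capacity region is a closure, so the broadcast may have $n+o(n)$ symbols. The square may then be defined on only a fraction $e^{-o(n)}$ of its cells. To recover an addition table with no loss of rate, one needs a structure theorem whose losses are polynomial in that fraction. Proving such a theorem is the main part of this work.

\subsection{Relationship to Prior Work}
For network coding, the reduction to index coding was found for linear codes by El Rouayheb, Sprintson and Georghiades \cite{RSG} and for all codes by Effros, El Rouayheb and Langberg \cite{ERL}. We borrow their masking of signals by auxiliary messages, and the step in \cite{ERL} of fixing one value of the broadcast. In those works every node may compute any function, so no algebra has to be enforced. Matroids are encoded into index coding problems in \cite{RSG,BKL}, and auxiliary messages are used to fill signal space in \cite{MCJ}.

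That exact representations of matroids by partitions give rise to groups is due to Mat\'u\v s \cite{Matus}. Yashfe \cite{Yashfe} proved a Desargues theorem for limits of entropy functions, and Lemma \ref{lem:glue} adds new points in the same spirit. For operations that are associative on almost all triples, Levi recovered a group (see \cite{GL}); Lemma \ref{lem:99} is a variant of that result. When only a small fraction of triples associate, Gowers and Long \cite{GL} obtain approximate agreement with a metric group, and Green \cite{Green} showed that exact agreement with a group can fail. Our rigidity theorem gives exact agreement, with polynomial bounds, for geometries over $\F_p$.

The proof repeatedly reduces an entropic defect by a constant factor, as does the proof of Marton's conjecture by Gowers, Green, Manners and Tao \cite{GGMT}, although their theorem is not used. It also draws on conditionally independent copies \cite{ZY}, extraction of common information \cite{MMRV}, the exponential races of \cite{LE,LA}, and the removal of correlations by conditioning in exchangeable systems \cite{Aldous,RT}.

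\section{Problem Statement}
We use the models of \cite{Jafar}. There are $S$ sources with disjoint message sets $\mathcal W(S_j)$, destinations with demands $\mathcal W(D_i)$, and a binary topology matrix $[t_{ij}]$ with no zero row. Messages are independent and uniform, and may be desired by several destinations.

\bigskip\noindent{\bf Wired Networks:} Let $q=p^m$ with $p$ prime. Destination $D_i$ receives $\sum_jh_{ij}x_j$ over $\F_q$. The matrix $[h_{ij}]$ is constant and unknown to the sources. It may be any \emph{admissible} matrix, meaning that $h_{ij}\ne0$ exactly when $t_{ij}=1$. Since $S$ pilot symbols reveal to each destination its own coefficients, we let the decoders know them. A code \emph{serves} a tuple of messages if all destinations decode it correctly for every admissible matrix. There are finitely many such matrices, so the error probability vanishes exactly when the fraction of served tuples tends to one. Rates are measured in $q$-ary symbols per channel use, and $\mathcal C(\TIM)$ is the closure of the achievable rates.

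\bigskip\noindent{\bf Vanishing Cooperation:} The region $\mathcal C^+(\TIM)$ is defined in the same way, except that before a block of length $n$ a helper who sees all messages announces $o(n)$ bits to all nodes. Such helpers are studied in \cite{LangbergEffros,NEL}.

\bigskip\noindent{\bf Wireless Networks:} The field is $\mathbb C$, each destination has unit variance Gaussian noise, and each source has power SNR. The non-zero coefficients are constant, unknown to the sources, and of magnitude at least one. The DoF region is $\mathcal{DOF}(\TIM)$.

\bigskip\noindent{\bf Index Coding:} One encoder sees all messages and broadcasts $N$ symbols of $\F_p$. A message of rate $r$ takes $\lceil p^{Nr}\rceil$ values. Each destination knows some messages, its antidotes, and desires some others. Rates are \emph{achievable} if the error probability vanishes along a sequence of codes with $N\to\infty$. Their closure is $\mathcal C(\IC)$, which does not depend on $p$.

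\section{Results}
This section states the results. All proofs are in Appendix \ref{sec:proofs}.

\subsection{Wired Networks as Index Coding Problems}
Given a wired network, put $k=\max(4,mS)$ and $d=2k+5$, and regard $\F_p^{mS}\subset\F_p^k\subset\F_p^d$. Let $\mathcal P$ be the set of \emph{points}, that is, one-dimensional subspaces of $\F_p^d$. Fix a basis of $\F_q$ over $\F_p$, so that $(x_1,\dots,x_S)$ has $mS$ coordinates. The $m$ coordinates of $x_j$ are linear forms in these and define a set $E_j$ of $m$ points. In the same way, the coordinates of $\sum_jh_jx_j$ define a set $E(h)$ of $m$ points for every non-zero row $h$.

The index coding problem $\IC^*$ has the original messages, a message $Z_a$ for each $a\in\mathcal P$, and a message $\Theta_j$ for each source. Its destinations are as follows.
\begin{center}
\begin{tabular}{c|l|l|l}
Type & One for each & Antidotes & Demands\\\hline
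1 & ordered triple $a,b,c$ of distinct collinear points & $Z_a,\ Z_b$ & $Z_c$\\
2 & source $S_j$ & $\mathcal W(S_j),\ Z_{E_j}$ & $\Theta_j$\\
3 & source $S_j$ & $\mathcal W(S_j),\ \Theta_j$ & $Z_{E_j}$\\
4 & destination $D_i$ and admissible $i^{th}$ row $h$ & $Z_{E(h)},\ \Theta_1,\dots,\Theta_S$ & $\mathcal W(D_i)$
\end{tabular}
\end{center}
Let $\beta=|\mathcal P|-d+mS$. For a rate allocation $R$ of the network, let $R^*$ give rate $mR(W)/\beta$ to each original message $W$, rate $1/\beta$ to each $Z_a$, and rate $m/\beta$ to each $\Theta_j$. Block lengths for $\IC^*$ are taken to be multiples of $\beta$, so that the auxiliary rates involve no rounding.

\begin{theorem}\label{thm:main}
For every wired topological interference management problem over every finite field,
\begin{align}
\mathcal C(\TIM)&=\mbox{\rm closure of }\{R:\ R^*\mbox{ \rm is achievable in }\IC^*\},\label{eq:maina}\\
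\mathcal C^+(\TIM)&=\{R:\ R^*\in\mathcal C(\IC^*)\}.\label{eq:mainb}
\end{align}
\end{theorem}
Both statements are equalities, and neither restricts the codes. They differ in whether the closure is taken after or before the auxiliary rates are fixed. Both regions lie inside the outer bound of \cite{Jafar}, because an index encoder can broadcast $\sum_jx_j$ together with the helper's bits.

{\it Remark:} The proof uses only that each received symbol is a tuple of $\F_p$-linear forms known to its destination. It therefore also covers finite field networks with unequal numbers of antennas and with any set of admissible matrices, including a single known matrix.

\subsection{Index Coding Problems as Wired and Wireless Networks}
The reduction in the opposite direction holds in the wireless setting as well.
\begin{theorem}\label{thm:reverse}
For every index coding problem $\IC$ with $K$ messages there are a topology with message sets $\TIM^\sharp$, having $K+3$ sources, and an affine map $R\mapsto R^\sharp$ with the following property. For $R\in[0,1]^K$ and every finite field,
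\[R\in\mathcal C(\IC)\iff R^\sharp\in\mathcal C(\TIM^\sharp)\iff R^\sharp\in\mathcal C^+(\TIM^\sharp)\iff R^\sharp\in\mathcal{DOF}(\TIM^\sharp).\]
\end{theorem}
Call the preimage of a region under an affine map a \emph{slice} of it. The two theorems combine as follows.
\begin{corollary}
For each finite field, the slices of the regions $\mathcal C^+(\TIM)$ are exactly the slices of index coding capacity regions. In particular this class does not depend on the field, and each of its members is a slice of a wireless DoF region.
\end{corollary}

\subsection{Rigidity: When must a code contain an addition table?}
The converse half of Theorem \ref{thm:main} rests on the following statement.
\begin{theorem}\label{thm:rigid}
Fix a prime $p$ and $k\ge4$. Let $\mathcal P$ be the set of points of $\F_p^d$, where $d=2k+5$. Let $\mathcal A$ be a set of size $p^n$ and let $\Omega\subset\mathcal A^{\mathcal P}$ have at least $\alpha p^{dn}$ elements. Suppose that, on $\Omega$, the entries at any two distinct points determine the entries on the line through them.

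Then there are bijections $\chi_a:\mathcal A\to\F_p^n$, for $a\in\F_p^k\setminus\{0\}$, such that for at least a fraction $\alpha^*$ of all $(u_1,\dots,u_k)\in(\F_p^n)^k$ some $z\in\Omega$ satisfies
\[\chi_a(z_{\spn a})=a_1u_1+\dots+a_ku_k\qquad\mbox{for all }a\in\F_p^k\setminus\{0\}.\]
One can take $\alpha^*=(\alpha/2)^{L}$ with $L$ depending only on $p$ and $k$. One can also take $\alpha^*\to1$ as $\alpha\to1$, uniformly in $n$.
\end{theorem}
The case $\alpha\to1$ is the easier one, and it gives (\ref{eq:maina}). The polynomial bound is needed for (\ref{eq:mainb}).

The proof of the polynomial bound treats the entries of a random element of $\Omega$ as random variables. Along the way such variables have two kinds of defect: collinear ones are not quite functionally dependent, and linearly independent ones are not quite independent. Gluing copies together raises the dimension at the cost of a constant factor. A denoising step then reduces the first defect by any desired factor. Finally, conditioning spends the extra dimensions to reduce the second defect. The dimension is then back where it started, so the cycle can be repeated.

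\section{Discussion}
For wired networks, the equivalence with index coding holds for all codes once auxiliary messages are allowed. Three questions are not settled here. First, we do not know whether $\mathcal C(\TIM)=\mathcal C^+(\TIM)$ always. This is an edge removal question in the sense of \cite{LangbergEffros}, and a positive answer would make the ordinary capacity region itself a slice of $\mathcal C(\IC^*)$. Second, for wireless networks only the direction in Theorem \ref{thm:reverse} is proved. Our argument for the other direction needs positive characteristic and finitely many channel states. Third, $\IC^*$ has $q^{O(S)}$ auxiliary messages, so the reduction is explicit but not of polynomial size. We also give no numerical value for $L$.

\appendix
\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:main}}
Let $\mathcal M$ be the set of tuples of original messages for $n$ uses of the network. In $\IC^*$ take $Z_a\in\F_p^n$ and $\Theta_j\in\F_q^n$.

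\medskip\noindent{\bf From the network to the index code.} Let $x_j\in\F_q^n$ be the codeword of source $S_j$. Represent each point by a vector, using the standard basis vectors $e_1,\dots,e_d$ for their own points, and read $Z_{E_j}$ as an element of $\F_q^n$. Broadcast
\[Z_a-\sum_ia_iZ_{e_i}\quad(a\notin\{e_1,\dots,e_d\}),\qquad\Theta_j-Z_{E_j}+x_j\quad(1\le j\le S).\]
This takes $\beta n$ symbols. If there is a helper, append its $o(n)$ bits.

Given the broadcast, knowing $Z_a$ is the same as knowing $\sum_ia_iZ_{e_i}$, so type 1 destinations decode. Destinations of types 2 and 3 know $x_j$, so they decode too. A type 4 destination obtains $\sum_jh_jZ_{E_j}$ and every $Z_{E_j}-x_j$. It computes $\sum_jh_jx_j$ and applies the network decoder. This proves the inclusion $\subset$ in (\ref{eq:maina}) and (\ref{eq:mainb}).

\medskip\noindent{\bf From the index code to the network.} If $R^*$ is achievable, there are codes for these message sizes with $\beta n$ broadcast symbols and vanishing error. If only $R^*\in\mathcal C(\IC^*)$, there are such codes with $\beta n+o(n)$ symbols. Fix the broadcast value that is most common among correctly decoded tuples $(w,z,\theta)$, and let $\Sigma$ be the set of those tuples that produce it. Then $|\Sigma|\ge\alpha_0|\mathcal M|p^{dn}$, where $\alpha_0\to1$ in the first case and $\alpha_0=e^{-o(n)}$ in the second.

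On $\Sigma$, every demand is a function of the corresponding antidotes. Hence $z$ takes at most $p^{dn}$ values, and $(w,z)$ determines $\theta$. Put $\alpha=1-\sqrt{1-\alpha_0}\ge\alpha_0/2$. Let $\Omega$ consist of the $z$ that occur in $\Sigma$ with at least $\alpha|\mathcal M|$ tuples $w$. Counting missing pairs gives $(1-|\Omega|p^{-dn})(1-\alpha)\le1-\alpha_0$, so $|\Omega|\ge\alpha p^{dn}$. (If $\alpha_0=1$ this is immediate.)

Apply Theorem \ref{thm:rigid} to $\Omega$, and read $(u_1,\dots,u_{mS})$ as $x=(x_1,\dots,x_S)\in(\F_q^n)^S$. For a fraction at least $\alpha^*$ of all $x$, we can fix $z(x)\in\Omega$ such that the bijections take $z(x)_{E_j}$ to $x_j$ and $z(x)_{E(h)}$ to $\sum_jh_jx_j$, for all $j$ and $h$. For at least $\alpha\alpha^*|\mathcal M|q^{Sn}$ pairs $(w,x)$ there is a $\theta$ with $(w,z(x),\theta)\in\Sigma$. By type 3, $(w,\theta)$ determines $x$. Since $\theta$ takes $q^{Sn}$ values, one value occurs in this way with at least $\alpha\alpha^*|\mathcal M|$ tuples $w$. Fix it.

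Source $S_j$ now runs its type 3 decoder and transmits the image of the result under the bijections. Destination $D_i$ applies the inverse bijections to its received word and runs the type 4 decoder for its row $h$. This serves a fraction at least $\alpha\alpha^*$ of $\mathcal M$. In the first case the fraction tends to one, which proves (\ref{eq:maina}).

In the second case the fraction is $e^{-o(n)}$. Regard each message set as a cyclic group. With positive probability, $\lceil(1+\ln|\mathcal M|)/(\alpha\alpha^*)\rceil=e^{o(n)}$ random translates of the served set cover $\mathcal M$. The helper names a translate that contains the actual tuple, and all nodes shift their messages accordingly. This proves (\ref{eq:mainb}).\QED

\subsection{Proof of Theorem \ref{thm:reverse}}
One source, the hub, holds $W_1,\dots,W_K$ and padding messages $P_1,\dots,P_K$. The other sources hold one message each, called $J_0,\dots,J_K$ and $J'$. In units of $1/(K+1)$, the allocation $R^\sharp$ gives rate $R(W_l)$ to $W_l$, rate $1-R(W_l)$ to $P_l$, rate $1$ to $J_l$, and rate $K$ to $J'$. The destinations are listed below. The last two rows are repeated for each index coding destination, and $A\subset\{1,\dots,K\}$ indexes its antidotes.
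\begin{center}
\begin{tabular}{c|l|l}
&Hears the sources of&Demands\\\hline
(i)&$W,P$&$W,P$\\
(ii)&$J_0,\dots,J_K$&$J_0,\dots,J_K$\\
(iii)&$J'$&$J'$\\
(iv)&$J_0,\dots,J_K,J'$&$J_0$\\
(v)&$W,P$ and $J_l$ for $l\in\{0,\dots,K\}\setminus A$&$W_A,P_A$\\
(vi)&$W,P$ and $J_l$ for $l\in\{1,\dots,K\}\setminus A$&the original demands
\end{tabular}
\end{center}

For achievability, use $K+1$ equal time slots. The hub sends the index codeword in slot $0$ and $(W_l,P_l)$ in slot $l$. Message $J_l$ occupies slot $l$, and $J'$ occupies slots $1,\dots,K$. Every destination sees the slots it needs free of interference.

For the converse, measure information in units of one slot. We ignore terms that vanish as the block length, and then the SNR, grows. The helper's bits are such a term. Write $M=(W,P)$, and let $x,x_l,x'$ be the codewords of the hub, of $J_l$ and of $J'$. Put
\[V=x+x',\qquad V_A=x+\sum_{l\in\{0,\dots,K\}\setminus A}x_l,\]
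each with its own independent noise in the wireless case. Each carries at most $K+1$ units. By (iii), $(V,M)$ determines $J'$, so $I(M;V)\le1$. By (ii), $(V_A,M,J_A)$ determines the other $J_l$, so $I(M,J',J_A;V_A)\le|A|$. By (v), $V_A$ determines $(W_A,P_A)$, which has entropy $|A|$. Hence $I(M,J';V_A,J_A\mid W_A,P_A)=0$. Since $V$ is generated from $(M,J')$, it follows that
\[I(M;V_A,J_A\mid V,W_A,P_A)=0.\]

From $V_A-V$ and $J_A$ one can form $\sum_lx_l-x'$, which is an admissible output for (iv). In the wireless case its noise variance is doubled, which costs at most one bit per channel use. So $(V,V_A,J_A)$ determines $J_0$. It then determines $V_A-x_0$, an admissible output for (vi), and hence the original demands. By the last display, $(V,W_A,P)$ already determines them.

Now take many independent blocks, with $P$ as a time sharing variable. The covering lemma describes $V$ at rate $I(W;V\mid P)\le1$, and Slepian--Wolf binning removes the residual uncertainty of each destination at vanishing rate \cite{EK}. Thus $R\in\mathcal C(\IC)$.\QED

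\subsection{Proof of Theorem \ref{thm:rigid}}
The notation of this subsection is independent of the network notation. Logarithms are natural, vector spaces are over $\F_p$, and all constants may depend on $p$ and $k$. We repeatedly use the Shannon inequalities
\begin{align}
H(Y\mid B)&\le H(Y\mid A,B)+H(Y\mid A',B)+I(A;A'\mid B),\label{eq:star}\\
I(A;A'\mid B,Y)&\le I(A;A'\mid B)+H(Y\mid B).\label{eq:add}
\end{align}

\subsubsection{Systems}
A \emph{system} on a finite vector space $V$ consists of finite random variables $(Z_a)_{a\in V}$ and a finite side variable $Q$, where $Z_0$ is constant and $Z_{\lambda a}=Z_a$ for $\lambda\ne0$. Entropies are conditioned on the side variable without mention. A set of vectors stands for the tuple of its variables, and we write $f(A)=H(Z_A\mid Q)$ and $f(A\mid B)=f(A\cup B)-f(B)$.

The \emph{defect} of a system is $\max_{a,b}f(a+b\mid a,b)$. If it is at most $\mu$, then adding one vector at a time gives
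\begin{equation}
f(A\mid B)\le|A||B|\mu\qquad\mbox{whenever }A\subset\spn B.\label{eq:span}
\end{equation}
A system is \emph{$(N,\eta)$-flat} if $|f(A)-N\rk A|\le|A|^2\eta$ for all $A$. It is \emph{invariant} if $f$ is invariant under $GL(V)$. The \emph{symmetrization} of a system is $(Z_{ga})_a$, where $g\in GL(V)$ is uniform and is appended to $Q$. It is invariant, and its defect is the average of $f(a+b\mid a,b)$ over independent pairs.

For an invariant system let $\phi(r)=f(a_{r+1}\mid a_1,\dots,a_r)$, where the $a_i$ are independent. This is non-increasing in $r$. Call the system \emph{$\eta$-good} if its defect is at most $\eta$ and $\phi(0)-\phi(r)\le r\eta$ for all $r<\dim V$. By (\ref{eq:span}), such a system is $(\phi(0),\eta)$-flat.

We also track how far a system has moved from $\Omega$. Let $\Omega_0$ be the restriction of $\Omega$ to the points of $\F_p^k$, so $|\Omega_0|\le p^{kn}$. Put $\Delta(X,Y\mid Q)=H(X\mid Y,Q)+H(Y\mid X,Q)$. For a tuple $Z=(Z_a)_{a\in\F_p^k\setminus\{0\}}$ define
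\[\tau(Z\mid Q)=\inf\Big\{I(Z;Q'\mid Q)+\sum_a\Delta(\hat Z_a,Z_a\mid Q,Q')\Big\}.\]
The infimum is over finite $(\hat Z,Q')$, jointly distributed with $(Z,Q)$, with $\hat Z\in\Omega_0$. For any further variables $Y,Q_1,Q_2$,
\begin{equation}
\tau(Y\mid Q,Q_1)\le\tau(Z\mid Q)+I(Y;Q_2\mid Q,Q_1)+\sum_a\Delta(Y_a,Z_a\mid Q,Q_1,Q_2).\label{eq:track}
\end{equation}
To see this, take $(\hat Z,Q')$ conditionally independent of $(Y,Q_1,Q_2)$ given $(Z,Q)$, and use $(\hat Z,(Q',Q_2))$ for $Y$. Then $I(Y;Q'\mid Q,Q_1,Q_2)\le I(Z;Q'\mid Q)$, and $\Delta$ satisfies the triangle inequality.

A \emph{frame} is an injective linear map $\xi:\F_p^k\to V$. The \emph{drift} of a system is the maximum over frames of $\tau(Z_\xi\mid Q)$, where $Z_\xi=(Z_{\xi(a)})_a$. Symmetrizing, restricting to a subspace, and enlarging the side variable do not increase the drift.

\subsubsection{Extracting common information}
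\begin{lemma}\label{lem:extract}
For every $\epsilon>0$ there is $c_\epsilon\ge1$ with the following property. Let $A,B,B'$ be finite random variables and put
\[\delta=I(A;B\mid B')+I(A;B'\mid B)+I(B;B'\mid A).\]
There are a finite variable $\rho$, independent of everything else, and a function $Y$ of $(A,B,\rho)$ such that $(A,B,Y)$ has the law of $(A,B,B')$ and
\[H(Y\mid A,\rho),\quad H(Y\mid B,\rho),\quad I(A;B\mid Y,\rho)\ \le\ c_\epsilon\delta+\epsilon.\]
\end{lemma}
We say that $Y$ is \emph{extracted} from $(A,B,B')$. The bound is affine in $\delta$, so the lemma also holds conditionally on a side variable. We always append $\rho$ to the side variable.

\medskip\pf We use the method of \cite{LE,LA}. Let $E_y$ be independent unit exponentials. Let $P$ and $P'$ be the laws of $B'$ given $(A,B)$ and given $A$, and let $v$ be their total variation distance. Let $Y$ minimize $E_y/P(y)$, so that $Y$ has law $P$. Let $\rho$ be the resulting random map $(A,B)\mapsto Y$. Let $J$ be the position of $Y$ when the values are sorted by $E_y/P'(y)$. Then $H(Y\mid A,\rho)\le H(J)$.

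Fix $(A,B)$, condition on $Y=y$, and put $t=P(y)/P'(y)$. The variables $T=E_y/P(y)$ and $E_z-TP(z)$, $z\ne y$, are independent unit exponentials. So $z$ precedes $y$ with probability at most $(tP'(z)-P(z))_+$. Summing over $z$ gives $\E J\le1+(t-1)_++v$, and hence $\E\ln J\le(\ln t)_++v$. The mean of $(\ln t)_+$ over $y$ is at most $D_{\rm KL}(P\|P')+v$. Averaging over $(A,B)$ and using Pinsker's inequality, we get $\E\ln J\le\delta+\sqrt{2\delta}$.

For every $s>1$ we have $H(J)\le s\,\E\ln J+\ln\zeta(s)$. Taking $s$ large gives the bound on $H(Y\mid A,\rho)$, and the bound on $H(Y\mid B,\rho)$ follows by symmetry. Finally,
\[I(A;B\mid Y,\rho)\le H(A\mid Y)-H(A\mid B)+H(Y\mid B,\rho)\le I(A;B\mid B')+H(Y\mid B,\rho).\]
\QED

\subsubsection{Raising the dimension}
\begin{lemma}\label{lem:glue}
Let $M\ge2$ and $c=(M-1)(k+2)$. Let $Z$ be an $(N,\eta)$-flat system of dimension $D>c$, and let $B_0$ be a basis. There is a system $Z^+$ of dimension $D^+=M(D-c)$ with the following properties, where $\mu=c_1(\eta+1)$ and $c_1\ge1$ depends only on $p,k,M$.
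\begin{enumerate}
\item Its defect is at most $\mu$, and $H(Z^+_x)\le N+\mu$ for all $x$.
\item Some basis $B$ has $H(Z^+_B)\ge M(f(B_0)-cN)-D^+\mu$.
\item Its drift exceeds that of $Z$ by at most $\mu$.
\end{enumerate}
\end{lemma}
\pf In this proof, $\approx$ and $\lesssim$ allow an error $O(\eta+1)$ whose constant does not depend on $D$. Let $K$ be spanned by $c$ vectors of $B_0$, and let $V_0$ be spanned by the rest. Take $M$ copies of $Z$ that share $(Q,Z_K)$ and are conditionally independent given it. Index the $j^{th}$ copy by $K\oplus V_j$ inside $K\oplus V^+$, where $V^+=V_1\oplus\dots\oplus V_M$ and each $V_j$ is a copy of $V_0$. We claim that
\begin{equation}
f(A)\approx N\rk A\qquad\mbox{for sets }A\subset\textstyle\bigcup_j(K\oplus V_j)\mbox{ of bounded size.}\label{eq:modular}
\end{equation}
Let $L_j$ be the span of $A\cap(K\oplus V_j)$, and let $K_0=\sum_j(L_j\cap K)$. Then $(L_j+K_0)\cap K=K_0$. Extend a basis of $K_0$ to a basis of each $L_j+K_0$. The union $A'$ of these bases is a basis of $\spn A$. Applying (\ref{eq:span}) inside the copies shows that $f(A\mid A')\approx0\approx f(A'\mid A)$. Clearly $f(A')\lesssim N|A'|$. Conditional independence gives $f(A'\cup K)\approx N\rk(A'\cup K)$, while $f(K\mid A')\lesssim N\dim(K/K_0)$. So $f(A')\approx N|A'|$, which proves (\ref{eq:modular}).

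Choose injective linear maps $\kappa_1,\dots,\kappa_{M-1}:\F_p^{k+2}\to K$ with independent images. Put $\kappa_M=-\sum_{j<M}\kappa_j$, which is also injective. For non-zero $x=x_1+\dots+x_M\in V^+$ and $t\in\F_p^{k+2}$ let
\[P_x^t=\{x_j+\kappa_j(t):1\le j\le M\}.\]
These vectors sum to $x$. If $t^1,\dots,t^r$ are independent, projecting onto $K$ shows that
\begin{equation}
\rk\textstyle\bigcup_iP_{x^i}^{t^i}=\rk\{x^1,\dots,x^r\}+(M-1)r.\label{eq:rank}
\end{equation}
For one representative $x$ of each point, extract $Z^+_x$ from $(P_x^{e_1},P_x^{e_2},P_x^{e_3})$ with $\epsilon=1$. By (\ref{eq:modular}) and (\ref{eq:rank}), the quantity $\delta$ of Lemma \ref{lem:extract} is $\approx0$. It follows that $H(Z_x^+)\approx I(P_x^{e_1};P_x^{e_2})\approx N$. Moreover (\ref{eq:star}) gives
\[H(Z_x^+\mid P_x^t)\approx0\qquad\mbox{for all }t\notin\spn{e_1,e_2}.\]
By scaling, this holds for every non-zero $x$.

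\emph{Property 1.} Let $x,y$ be independent, and put $A=P_x^{e_3}\cup P_y^{e_4}$ and $A'=P_x^{e_5}\cup P_y^{e_6}$. The set $A$ spans $P_{x+y}^{e_3+e_4}$, so $H(Z_x^+,Z_y^+,Z_{x+y}^+\mid A)\approx0$, and the same holds for $A'$. By (\ref{eq:star}), the entropy of this triple is $\lesssim I(A;A')\approx2N$. On the other hand $I(Z_x^+;Z_y^+)\lesssim I(P_x^{e_3};P_y^{e_4})\approx0$, so $H(Z_x^+,Z_y^+)\approx2N$. Hence the defect is $\approx0$.

\emph{Property 2.} For a representative $x\in V_j$, (\ref{eq:modular}) gives $H(Z_x\mid P_x^{e_i})\approx0$ for $i=1,2$. So $H(Z_x\mid Z_x^+)\approx0$ by (\ref{eq:star}). Let $B$ be the union of the $M$ copies of $B_0\cap V_0$. Then $H(Z_B)\ge H(Z_B\mid Z_K)\ge M(f(B_0)-f(K))$, and $f(K)\approx cN$.

\emph{Property 3.} Let $\xi$ be a frame in $V^+$ and put $t(a)=(0,0,a)$. Then $\xi'(a)=\xi(a)_M+\kappa_M(t(a))$ is a frame in the last copy. Let $P_a^-$ be $P_{\xi(a)}^{t(a)}$ without its last vector $\xi'(a)$, and let $Q_2=\bigcup_aP_a^-$. We know that $H(Z^+_{\xi(a)}\mid Z_{\xi'(a)},P_a^-)\approx0$. For $t'\notin\spn{e_1,e_2,t(a)}$ we have
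\[I(Z^+_{\xi(a)};P_a^-)\lesssim I(P_{\xi(a)}^{t'};P_a^-)\approx0.\]
So both $Z^+_{\xi(a)}$ and $Z_{\xi'(a)}$ have entropy $\approx N$ given $P_a^-$. Therefore $\Delta(Z^+_{\xi(a)},Z_{\xi'(a)}\mid Q_2)\approx0$. It follows from (\ref{eq:modular}) that $H(Z_\xi^+\mid Q_2)\approx H(Z_{\xi'}\mid Q_2)\approx kN$. Property 1 gives $H(Z^+_\xi)\lesssim kN$, so $I(Z_\xi^+;Q_2)\approx0$. Now apply (\ref{eq:track}).\QED

\subsubsection{Denoising}
We first find a conditioning under which certain translates of a subspace are nearly independent given one another. The new variables will be their common information.

\begin{lemma}\label{lem:config}
For every $\delta>0$ there is $D_0$ with the following property. Consider an invariant system on a space $V$ of dimension at least $D_0+2$, with defect at most $\mu$, where $\mu>0$. There are a subspace $V_0$ of dimension at most $D_0$, a two-dimensional subspace $P\subset V_0$, subspaces $W^1\subset W^2\subset V_0$, and a random spanning subset $C$ of $V_0$, independent of the system, such that the following holds.

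Put $s_y=\spn y+W^1$ and $t_y=\spn y+W^2$. Let $V'$ be a complement of $V_0$, let $x,z\in V'$ be independent, and let $y,y'\in x+P$ be distinct. Conditioned on $C$ and $Z_C$, each of these quantities is at most $\delta\mu$:
\begin{itemize}
\item[(a)] $I(s_{y'};s_{y''}\mid s_y)$, for $y''\in x+P$ with $y,y',y''$ affinely independent;
\item[(b)] $I(t_y;t_{y'}\mid s_y)$;
\item[(c)] $I(t_y;t_z\mid t_{y'})$;
\item[(d)] $I(s_y;s_{y'}\mid t_a,t_b)$, for $a,b\in V'+P$ independent modulo $P$ with $y=a+b$.
\end{itemize}
\end{lemma}
\pf By invariance it suffices to treat vectors in $V''+P$, for one fixed two-dimensional $V''$ meeting $V_0$ trivially. So there are finitely many quantities to control.

\medskip\noindent{\bf Passing to a limit.} Suppose the lemma fails. Take a counterexample for each $D_0$ and divide its entropy function by $\mu$. Regard all the spaces as initial coordinate subspaces of one space of countably infinite dimension. By (\ref{eq:span}), along a subsequence, $f(A\mid B)$ converges for all finite $A,B$ with $A\subset\spn B$. Denote the limit again by $f$.

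For infinite $B$ and finite $A\subset\spn B$, define $f(A\mid B)$ as the infimum over the finite subsets of $B$ whose span contains $A$. Put $I(A;A'\mid B)=f(A\mid B)-f(A\mid A',B)$. For infinite $A\subset\spn B$, take the supremum of this over finite subsets of $A$. Monotonicity and the chain rule pass to these limits. So does the symmetry of $I$, when both arguments lie in $\spn B$. All these quantities are invariant under linear isomorphisms between subspaces.

The key property of the limit is the following. Let $E$ be a finite-dimensional subspace, and let $T\subset T'$ be infinite-dimensional subspaces with $E\cap T'=0$. If $A,B\subset E+T$ are finite and $0\in\Sigma\subset E$, then
\begin{equation}
f(A\mid B,\Sigma+T)=f(A\mid B,\Sigma+T')\label{eq:stable}
\end{equation}
whenever the left side is defined. Indeed, some isomorphism $E+T'\to E+T$ maps $T'$ onto $T$ and fixes $E$, $A$ and $B$ pointwise. Except in (d), we use $\Sigma=\{0\}$.

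\medskip\noindent{\bf The conditioning set.} Choose an integer $\nu\ge40/\delta$ and put $\ell=2p^\nu$. Let $U$ have dimension $\nu\ell$, and let $T$ be infinite-dimensional, with the sum $U+T+V''$ direct. Split a uniformly random basis $B_X$ of $U$ into $\ell$ groups of $\nu$ vectors. Let $X$ be the union of the spans of the groups.

Every $u\in U$ is a sum of $\ell$ elements of $X$, so $f(u\mid X)\le\ell$. The set $X$ can be generated from $B_X$ with one addition per element, so $f(X\mid B_X)\le|X|\le\ell^2$. Fix a basis $B=\{u_1,\dots,u_{\nu\ell}\}$ of $U$. Before the limit is taken, $B$ and $B_X$ have equal entropy. Therefore
\begin{equation}
f(X\mid B)=f(X\mid B_X)+f(B\mid X)\le2\nu\ell^2.\label{eq:XB}
\end{equation}
Let $W_r=T+\spn{u_1,\dots,u_r}$. With expectations over $X$, define
\begin{gather*}
\lambda_r=\E f(u_{r+1}\mid X,W_r),\qquad g_r=\E I(W_{r+1};X\mid W_r,u_{r+1}),\\
\pi_r=\E I(W_r+\spn{u_{r+2}};W_{r+1}\mid X,W_r).
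\end{gather*}
We show that some $\pi_r$ is small.

First, let $u=u_{r+2}$ and let $A\subset W_r+\spn u$ be a finite set containing $u$. By (\ref{eq:stable}), $f(A\mid W_r,u)=f(A\mid W_{r+1},u)$. The chain rule then gives
\[I(A;W_{r+1}\mid X,W_r)=I(u;W_{r+1}\mid X,W_r)+I(A;X\mid W_{r+1},u)-I(A;X\mid W_r,u).\]
The law of $X$ is invariant under $GL(U)$. Taking expectations and letting $A$ grow, we obtain
\begin{equation}
\pi_r\le\lambda_r-\lambda_{r+1}+g_{r+1}-g_r.\label{eq:pi}
\end{equation}

Second, let $A\subset W_{r+1}$ be finite. Use (\ref{eq:stable}) to enlarge $W_r$ by $u_{r+2},\dots,u_{\nu\ell}$. This shows that $f(A\mid W_r,u_{r+1})=f(A\mid W_r,B)$. Hence
\[I(A;X\mid W_r,u_{r+1})\le I(A;X\mid W_r,B)\le f(X\mid W_r,B)-f(X\mid W_{r+1},B).\]
By (\ref{eq:XB}), $\sum_rg_r\le2\nu\ell^2$. So $g_{r_1}\le4\ell$ for some $r_1$ with $\nu\ell/2\le r_1<\nu\ell$. Summing (\ref{eq:pi}) gives $\sum_{r<r_1}\pi_r\le\lambda_0+g_{r_1}\le5\ell$. Thus $\pi_r\le10/\nu\le\delta/4$ for some $r<r_1$.

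Fix this $r$. Put $W=W_r$, $P=\spn{u_{r+1},u_{r+2}}$ and $F_y=\spn y+W$.

\medskip\noindent{\bf The four quantities in the limit.} For distinct $y,y'\in x+P$, let $U'$ be a hyperplane of $U$ that contains $u_1,\dots,u_r$ but not $y'-y$. Below, $A$ is an arbitrary finite subset of $F_y$.

(a) We have $F_{y'}\subset F_y+\spn{y'-y}$ and $F_{y''}\subset F_y+\spn{y''-y}$. The two differences form a basis of $P$. Letting $T+\spn y$ play the role of $T$, invariance gives
\[\E I(F_{y'};F_{y''}\mid F_y,X)\le\pi_r\le\delta/4.\]

(b) The subspace $T'=W+U'+\spn{y'}$ contains $F_{y'}$ but not $y$, and $U\subset T'+\spn y$. By (\ref{eq:stable}), $f(A\mid y,W)=f(A\mid y,T')$. Therefore
\[I(A;F_{y'}\mid y,X,W)\le f(A\mid y,T')-f(A\mid y,T',X)\le f(X\mid y,T').\]
The last bound is finite and does not depend on $A$. So $I(F_y;F_{y'}\mid y,X,W)<\infty$.

(c) Apply (\ref{eq:stable}) to $W\subset W+\spn z$ with $E=\spn{x,u_{r+1},\dots,u_{\nu\ell}}$. This gives $I(A;F_z\mid A',X,W)=0$ for every finite $A'\subset F_{y'}$ containing $y'$.

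(d) Put $T'=W+U'+\spn{b+y'-y}$, $E=\spn{a,b}$ and $\Sigma=\spn a\cup\spn b$. Then $E\cap T'=0$, because $a,b$ are independent modulo $U+T$ and $y'-y\notin W+U'$. Also $F_{y'}\subset\spn a+T'$ and $U\subset\spn b+T'$. So $\Sigma+T'$ contains $F_{y'}$ and $X$, while $\Sigma+W=F_a\cup F_b$. By (\ref{eq:stable}), $I(A;F_{y'}\mid F_a,F_b,X)=0$.

\medskip\noindent{\bf Returning to finite sets.} By (b) and the chain rule, we can choose a finite subspace $W^1\subset W$ so large that $\E I(F_y;F_{y'}\mid s_y,X,W)\le\delta/4$ for all the pairs $y,y'$. Then
\[\E I(s_{y'};s_{y''}\mid s_y,X,W)\le\E I(s_{y'};F_y\mid s_y,X,W)+\E I(s_{y'};s_{y''}\mid F_y,X)\le\delta/2.\]
By (d), we can choose a finite $W^2$ with $W^1\subset W^2\subset W$ so large that $\E I(s_y;s_{y'}\mid t_a,t_b,X,W)\le\delta/2$. Now all four quantities are at most $\delta/2$ given $X\cup W$.

For a large enough finite subspace $W^3$ with $W^2\subset W^3\subset W$, they are less than $\delta$ given $C=X\cup W^3$. Take $V_0=U+W^3$. Only finitely many finite sets are now involved. So the same bounds hold for all late members of the subsequence, a contradiction.\QED

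\begin{lemma}\label{lem:denoise}
For every $\epsilon>0$ there is $L_0$ with the following property. Let $Z$ be a system on a space $V$ of dimension at least $L_0+2$, with defect at most $\mu$, where $\mu\ge1$. There is a random choice, independent of the system, of a set $C\subset V$ of fixed rank with $|C|\le L_0$, a complement $V'$ of $\spn C$, and a system $Y$ on $V'$ with side variable $(Q,Z_C,\rho)$, such that:
\begin{enumerate}
\item for every outcome of the choice and every $x\in V'$, $\Delta(Y_x,Z_x\mid Q,Z_C,\rho)\le L_0\mu$;
\item the average of $H(Y_{a+b}\mid Y_a,Y_b,Q,Z_C,\rho)$, over the choice and over independent pairs $a,b\in V'$, is at most $\epsilon\mu$.
\end{enumerate}
\end{lemma}
\pf Apply Lemma \ref{lem:config} to the symmetrization of $Z$. The random choice consists of the symmetrizing map and the set $C$. We work in the symmetrized coordinates and condition on $Z_C$ throughout. Let $u,u'$ be a basis of $P$. For one representative $x$ of each point of $V'$, extract $Y_x$ from $(s_x,s_{x+u},s_{x+u'})$ with parameter $\epsilon'$.

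For every outcome, $H(Y_x\mid Z_x)\le f(s_x\cup s_{x+u}\mid x,C)$ and $H(Z_x\mid Y_x)\le f(x\mid s_{x+u'},C)$. So (\ref{eq:span}) gives the first property.

For the second, put $\theta=3c_{\epsilon'}\delta\mu+\epsilon'$. Call a quantity \emph{small} if its average over the choice is at most an absolute constant times $\theta$. By (a) and Lemma \ref{lem:extract}, the quantities $H(Y_x\mid s_x)$, $H(Y_x\mid s_{x+u})$ and $I(s_x;s_{x+u}\mid Y_x)$ are small.

\emph{Step 1: $H(Y_x\mid s_y)$ is small for all $y\in x+P$.} If $y\notin x+\spn u$, use (a) and (\ref{eq:star}) with $A=s_x$ and $A'=s_{x+u}$. This covers $y=x+u'$. For the remaining $y\ne x$, use $A=s_x$ and $A'=s_{x+u'}$.

\emph{Step 2: $I(t_x;t_{x+u},t_z\mid Y_x)$ is small for $z\in V'$ independent of $x$.} By the chain rule it is at most
\[I(s_x;s_{x+u}\mid Y_x)+I(s_x;t_{x+u}\mid s_{x+u},Y_x)+I(t_x;t_{x+u}\mid s_x,Y_x)+I(t_x;t_z\mid t_{x+u},Y_x).\]
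In the last three terms, remove $Y_x$ by (\ref{eq:add}) and apply (b) and (c).

\emph{Step 3.} Let $a,b,c$ represent distinct collinear points, say $c=\lambda a+\lambda'b$. Let $(a',b')$ be one of $(a,b)$, $(a+u,b)$, $(a,b+u)$. Then $y=\lambda a'+\lambda'b'$ lies in $c+P$. Take any other $y'\in c+P$. By (d), $I(s_y;s_{y'}\mid t_{a'},t_{b'})$ is small. Step 1 and (\ref{eq:star}) now show that $H(Y_c\mid t_{a'},t_{b'})$ is small.

\emph{Step 4.} By (\ref{eq:star}),
\[H(Y_c\mid Y_a,t_b)\le H(Y_c\mid t_a,t_b)+H(Y_c\mid t_{a+u},t_b)+I(t_a;t_{a+u}\mid Y_a,t_b).\]
This is small by Steps 2 and 3. Likewise $H(Y_c\mid t_a,Y_b)$ is small. One more use of (\ref{eq:star}) gives
\[H(Y_c\mid Y_a,Y_b)\le H(Y_c\mid t_a,Y_b)+H(Y_c\mid Y_a,t_b)+I(t_a;t_b\mid Y_a)+H(Y_b\mid t_b),\]
and all four terms are small. Since $\mu\ge1$, choosing first $\epsilon'$ and then $\delta$ makes the average at most $\epsilon\mu$.\QED

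\subsubsection{One cycle of the iteration}
\begin{lemma}\label{lem:cycle}
For every $\delta\in(0,1]$ there are $D>k$ and $L_1$ with the following property. From an $\eta$-good system of dimension $D$ one can construct an $(\eta/2+\delta/4)$-good system of dimension $D$. In doing so, $\phi(0)$ decreases by at most $L_1(\eta+1)$, and the drift increases by at most $L_1(\eta+1)$.
\end{lemma}
\pf Let $N=\phi(0)$. Apply Lemma \ref{lem:glue} with $M=30$ to get $Z^+$ and $\mu=c_1(\eta+1)$. Apply Lemma \ref{lem:denoise} to $Z^+$ with $\epsilon=\delta/(120c_1)$ to get $C$, $V'$ and $Y$. The constants $c_1$ and $L_0$ do not depend on $D$, and neither do $L_2$ and $L_3$ below. For large $D$, the dimension $D'$ of $V'$ satisfies $28D\le D'\le D^+\le30D$.

Identify $V'$ with $\F_p^{D'}$ through a uniformly random basis $B'$, and append all the random choices to the side variable. This gives an invariant system with defect at most $\epsilon\mu$. Let $\phi'$ be its increment function. We have $\phi'(0)\le N+(L_0+1)\mu$. By (\ref{eq:track}), the drift has grown by at most $(p^kL_0+1)\mu$.

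We next bound $H(Y_{B'})=\sum_{r<D'}\phi'(r)$ from below. Since $f(B_0)\ge DN-D^2\eta/2$, the basis $B$ of Lemma \ref{lem:glue} satisfies
\[D^+(N-D\eta-\mu)\le H(Z_B^+\mid Q)\le H(Z_C^+\mid Q)+H(Y_{B'})+\sum_{z\in B}H(Z_z^+\mid Y_{B'}).\]
Here $Q$ is the side variable of $Z^+$, the right side is averaged over the random choices, and its last two terms are conditioned on the new side variable, which contains $Z_C^+$. By (\ref{eq:span}),
\[H(Z_C^+\mid Q)\le(D^+-D')(N+\mu)+L_0^2\mu.\]
For $z\in B$ write $z=w+x+x'$, with $w\in\spn C$ and $x,x'\in V'$, where $x$ is uniform and independent of $B'$. Then $x'$ is also uniform and independent of $B'$. For every outcome, (\ref{eq:span}) and the first property of Lemma \ref{lem:denoise} give $H(Z_z^+\mid Y_x,Y_{x'})\le(3L_0+2)\mu$. By (\ref{eq:span}) in the new invariant system, $H(Y_x\mid Y_{B'})$ and $H(Y_{x'}\mid Y_{B'})$ are on average at most $D'\epsilon\mu$. Altogether,
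\begin{equation}
\sum_{r<D'}\phi'(r)\ge D'N-D^+(D\eta+L_2\mu+60D\epsilon\mu).\label{eq:total}
\end{equation}
Put $\Gamma=\eta+\delta(\eta+1)$. For $D\ge2c_1L_3/\delta$ we obtain
\[\sum_{r<D'}(\phi'(0)-\phi'(r))\le D^+(D\eta+L_3\mu+60D\epsilon\mu)\le30D^2\Gamma.\]
As $\phi'$ is non-increasing and $D'\ge28D$, this gives $\phi'(0)-\phi'(14D)\le3D\Gamma$.

Let $r_0$ minimize $\phi'(r)+r\Gamma/4$ over $0\le r\le14D$. Comparison with $r=0$ shows that $r_0\le12D$. Hence
\[\phi'(r_0)-\phi'(r_0+r)\le r\Gamma/4\qquad(0\le r\le D).\]
Append the variables at $r_0$ independent vectors to the side variable, and restrict to a $D$-dimensional subspace that meets their span trivially. The result is invariant, with increments $\phi'(r_0+r)$ and defect at most $\epsilon\mu\le\Gamma/4$. So it is $\Gamma/4$-good, and $\Gamma/4\le\eta/2+\delta/4$. Finally, (\ref{eq:total}) gives $\phi'(r_0)\ge\phi'(0)-3D\Gamma\ge N-O(D\Gamma)$.\QED

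\subsubsection{Systems with small defect}
\begin{lemma}\label{lem:99}
Consider a sequence of systems on $\F_p^{k+1}$ with no side variable. Suppose that each $Z_{a+b}$ equals a function of $(Z_a,Z_b)$ with probability $1-o(1)$. Suppose also that the variables at any three independent vectors are $o(1)$-close in total variation to being independent.

Then there are an $\F_p$-vector space $G$ and maps $\chi_a$ into $G$, for $a\in\F_p^k$, such that $a\mapsto\chi_a(Z_a)$ is linear with probability $1-o(1)$. For $a\ne0$, the map $\chi_a$ is injective on a set of probability $1-o(1)$, and $\chi_a(Z_a)$ is $o(1)$-close to uniform on $G$.
\end{lemma}
\pf We write ``whp'' for ``with probability $1-o(1)$'' and ``nearly'' for ``up to $o(1)$ in total variation''.

\medskip\noindent{\bf Uniformity.} Let $a,b,c$ represent distinct collinear points, with marginal laws $P_a,P_b,P_c$. Consider the triples of values $(x,y,z)$ in which each entry is the given function of the other two. They have total probability $1-o(1)$. On these triples, the joint law is $o(1)$-close in $\ell^1$ both to $P_a(x)P_b(y)$ and to $P_a(x)P_c(z)$. Hence $P_b(Z_b)/P_c(Z_c)\to1$ in probability.

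Since $Z_b$ and $Z_c$ are nearly independent, both $P_b(Z_b)$ and $P_c(Z_c)$ are whp within a factor $1+o(1)$ of a single number. So, after relabeling and a change on an event of probability $o(1)$, all the $Z_a$ with $a\ne0$ are uniform on one set $A$.

\medskip\noindent{\bf Permutations.} Give the permutations of $A$ the normalized Hamming distance, which is invariant under multiplication on either side. For random permutations, $\approx$ will mean that the distance tends to zero in probability. For independent $v,a$ there are permutations $\sigma^{v,a}_z$, $z\in A$, with $Z_{v+a}=\sigma^{v,a}_{Z_a}(Z_v)$ whp. This is because $Z_v$ can whp be recovered from $(Z_{v+a},Z_a)$.

Fix $e\notin\F_p^k$ and write $\sigma^a=\sigma^{e,a}$. Whp $Z_a$ can be recovered from $(Z_e,Z_{e+a})$. Call $z$ \emph{typical} for $a$ if this recovery returns $z$ at $(x,\sigma_z^a(x))$ for at least a fraction $0.9$ of all $x$. All but a fraction $o(1)$ of the values are typical. Distinct typical values give permutations at distance at least $0.8$.

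Let $a,b\in\F_p^k$ be independent, with $Z_{a+b}=F(Z_a,Z_b)$ whp. Computing $Z_{e+a+b}$ in three ways shows that, for nearly uniform $(z,w)$,
\[s(z,w):=\sigma^{a+b}_{F(z,w)}\approx\sigma_w^{e+a,b}\sigma_z^a\approx\sigma_z^{e+b,a}\sigma_w^b.\]
Let $Z^\circ$ be an independent copy of the system, and put $T_a=(\sigma^a_{Z_a^\circ})^{-1}\sigma^a_{Z_a}$. Abbreviate $Z_a,Z_b,Z_a^\circ,Z_b^\circ$ to $z,w,z^\circ,w^\circ$. Then
\[T_a\approx s(z^\circ,w^\circ)^{-1}s(z,w^\circ)\approx s(z^\circ,w)^{-1}s(z,w),\]
and symmetrically for $T_b$. Since $T_{a+b}\approx s(z^\circ,w^\circ)^{-1}s(z,w)$, we get
\begin{equation}
T_{a+b}\approx T_aT_b\approx T_bT_a.\label{eq:hom}
\end{equation}

\medskip\noindent{\bf The group.} Fix a non-zero $c\in\F_p^k$, and let $\Lambda$ be the set of $\sigma_z^c$ with $z$ typical. Let $\mathcal S_\gamma$ be the set of permutations $g$ such that $\lambda g$ is within $\gamma$ of $\Lambda$ for all but a fraction $\gamma$ of $\lambda\in\Lambda$. Since $\Lambda$ is $0.8$-separated, the following hold for $\gamma,\gamma'\le0.1$. We have $\mathcal S_\gamma^{-1}=\mathcal S_\gamma$ and $\mathcal S_\gamma\mathcal S_{\gamma'}\subset\mathcal S_{\gamma+\gamma'}$. Two elements of $\mathcal S_\gamma$ are at distance at most $2\gamma$ or at least $0.6$. In particular, being within distance $0.2$ is an equivalence relation on $\mathcal S_{0.1}$. Let $G$ be the set of its classes.

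For $a\notin\spn c$, take $b=c-a$ above. Then $s(z^\circ,w)T_a\approx s(z,w)$, and $s(z,w)\in\Lambda$ whp. Moreover $s(z^\circ,w)$ is nearly uniform on $\Lambda$ and nearly independent of $(z,z^\circ)$. So $T_a\in\mathcal S_\gamma$ whp, for some $\gamma=o(1)$. By (\ref{eq:hom}) we may take this to hold for all non-zero $a$.

The case $a=c$ gives a permutation $\lambda_0$ with $\lambda_0^{-1}\lambda\in\mathcal S_\gamma$ for all but a fraction $o(1)$ of $\lambda\in\Lambda$. Every $g\in\mathcal S_{0.1}$ is within $0.1$ of $\lambda^{-1}\lambda'$ for two such $\lambda,\lambda'$. So every class has a representative in $\mathcal S_{2\gamma}$. Products of up to three such representatives lie in $\mathcal S_{0.1}$, and they move by $O(\gamma)$ when a factor or a partial product is replaced by a representative of its class. Hence multiplication of representatives makes $G$ a group. Each class contains $\lambda^{-1}\lambda'$ for at least $(1-2\gamma)|\Lambda|$ pairs in $\Lambda^2$. Therefore $|G|\le(1+o(1))|A|$.

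\medskip\noindent{\bf Linearity.} Fix a value of $Z^\circ$ for which the statements about the $T_a$ still hold whp. Let $\chi_a(Z_a)$ be the class of $T_a$ when $T_a\in\mathcal S_\gamma$, and let it be the identity otherwise and for $a=0$. Distinct typical values with $T_a\in\mathcal S_\gamma$ give distinct classes. By the bound on $|G|$, the variable $\chi_a(Z_a)$ is nearly uniform on $G$.

For independent $a,b$, (\ref{eq:hom}) gives $\chi_{a+b}=\chi_a\chi_b=\chi_b\chi_a$ whp. So almost all pairs in $G$ commute. In a non-abelian group at most $5/8$ of the pairs commute, so $G$ is abelian. Iterating the relation gives $\chi_{b+ja}=\chi_a^j\chi_b$ whp for $1\le j\le p$. The case $j=p$ shows that the subgroup of solutions of $g^p=1$ contains almost all of $G$, so it equals $G$. The cases $j<p$ give $\chi_{ja}=\chi_a^j$. Thus $G$ is a vector space, and $a\mapsto\chi_a(Z_a)$ is linear whp.\QED

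\subsubsection{Completion of the proof}
Let $Z$ be uniform on $\Omega$, and put $N_0=n\ln p$ and $\eta_0=\ln(1/\alpha)$. This system has defect zero, and its entries on any basis determine it.

\medskip\noindent{\bf The case $\alpha\to1$.} The entries on any basis are within $1-\alpha$ of uniform in total variation, so Lemma \ref{lem:99} applies. It gives $|G|=(1+o(1))p^n$, and hence $|G|=p^n$. Each $\chi_a$ with $a\ne0$ becomes a bijection after a change on a fraction $o(1)$ of $\mathcal A$. The tuple $u=(\chi_{e_i}(Z_{e_i}))_{i\le k}$ is nearly uniform. So $\alpha^*\to1$.

\medskip\noindent{\bf Starting the iteration.} For the polynomial bound, fix a small $\delta=\delta(p,k)$, to be specified below, and take $D$ from Lemma \ref{lem:cycle}. From now on, $O(\cdot)$ depends only on $p$ and $k$.

The system $Z$ is $(N_0,\eta_0)$-flat, and the inclusion frame has $\tau=0$. Suppose two frames $\xi,\xi'$ have images that meet trivially, and put $Q_2=(Z_{\xi(a)-\xi'(a)})_a$. Given $Q_2$, the variables $Z_{\xi(a)}$ and $Z_{\xi'(a)}$ determine each other. Also $I(Z_{\xi'};Q_2)=O(\eta_0)$. Since $d\ge2k$, for any two frames there is a third whose image meets each of theirs trivially. Two uses of (\ref{eq:track}) show that the drift of $Z$ is $O(\eta_0)$.

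Lemma \ref{lem:glue} with $M=2$ increases any dimension that is at least $2k+5$. Its output is again $(N_0,O(\eta_0+1))$-flat. Indeed, the upper bounds follow from property 1 and (\ref{eq:span}). For the lower bounds, property 2 and (\ref{eq:span}) show that every basis has entropy at least $D^+N_0-O(\eta_0+1)$, and every independent set extends to a basis. After boundedly many applications, restrict to dimension $D$ and symmetrize. We obtain an $O(\eta_0+1)$-good system with drift $O(\eta_0+1)$ and $\phi(0)\ge N_0-O(\eta_0+1)$.

\medskip\noindent{\bf Iterating.} Apply Lemma \ref{lem:cycle} until the system is $\delta$-good. While $\eta>\delta$, each cycle multiplies $\eta$ by at most $3/4$. So the sum of $\eta+1$ over all cycles is $O(\eta_0+1)$. Let $Y$ be the final system, with side variable $Q$. Its drift is $O(\eta_0+1)$, and $H(Y_{\F_p^k}\mid Q)\ge kN_0-O(\eta_0+1)$. By the definition of drift, there are $\hat Z\in\Omega_0$ and $Q'$ with
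\begin{equation}
\sum_a\Delta(\hat Z_a,Y_a\mid Q,Q')=O(\eta_0+1),\qquad H(\hat Z\mid Q,Q')\ge kN_0-O(\eta_0+1).\label{eq:final}
\end{equation}

On $\F_p^{k+1}$, the conditional entropies along lines and the total correlations of independent triples have total mean $O(\delta)$ over $Q$. A conditional entropy bounds the error probability of the best guess, and Pinsker's inequality bounds the distance from independence. We choose $\delta$ so small that, by Markov's inequality and Lemma \ref{lem:99} applied to each value of $Q$, there is an event $\mathcal E$ of probability at least $1/2$ on which $a\mapsto\chi_a(Y_a)$ is linear and each $\chi_a$ is injective. The maps and the space $G$ depend on $Q$.

\medskip\noindent{\bf Returning to $\Omega$.} Let $J_a$ be the position of $\hat Z_a$ when its values are sorted by decreasing probability given $(Y_a,Q,Q')$. Define $J_a'$ in the same way with $\hat Z_a$ and $Y_a$ exchanged. Then
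\[H(J_a)\le2\,\E\ln J_a+\ln\zeta(2)\le2H(\hat Z_a\mid Y_a,Q,Q')+1,\]
and similarly for $J_a'$. So the second bound in (\ref{eq:final}) survives conditioning on all the $J_a,J_a'$ and on the indicator of $\mathcal E$. Under any conditioning, $\hat Z$ has entropy at most $kN_0$. Hence some value of all the conditioning variables, on which $\mathcal E$ holds, leaves $\hat Z$ with entropy at least $kN_0-O(\eta_0+1)$. Given this value, $\hat Z_a$ and $Y_a$ determine each other.

We have found a set $\Omega'\subset\Omega_0$ of size at least $p^{kn}(\alpha/2)^{O(1)}$, and injections of the values that occur at each $a$ into a vector space $G$, under which every element of $\Omega'$ is linear in $a$.

It remains to replace $G$ by $\F_p^n$. Compose the injections with a uniformly random linear map $G\to\F_p^{n+k+1}$. A given value at $a$ collides with another value at $a$ with probability at most $p^{-k-1}$. So, for some such map, at least half of $\Omega'$ has no colliding entry. Among these elements, fix the most common value of the last $k+1$ coordinates at $e_1,\dots,e_k$. This costs a factor of at most $p^{k(k+1)}$, and by linearity it fixes those coordinates at every $a$. The first $n$ coordinates now give injections into $\F_p^n$, which extend to bijections $\chi_a$ from $\mathcal A$. Distinct surviving elements give distinct $(u_1,\dots,u_k)$. This proves the theorem with $\alpha^*=(\alpha/2)^L$.\QED

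\begin{thebibliography}{99}\small
\bibitem{Jafar} S. A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 1, 2014. arXiv:1301.3106.
\bibitem{RSG} S. El Rouayheb, A. Sprintson, and C. Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 7, 2010.
\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' in \emph{Proc. FOCS}, 2011.
\bibitem{MCJ} H. Maleki, V. R. Cadambe, and S. A. Jafar, ``Index coding: an interference alignment perspective,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 9, 2014.
\bibitem{ERL} M. Effros, S. El Rouayheb, and M. Langberg, ``An equivalence between network coding and index coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 5, 2015.
\bibitem{Matus} F. Mat\'u\v s, ``Matroid representations by partitions,'' \emph{Discrete Math.}, vol. 203, 1999.
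\bibitem{Yashfe} G. Yashfe, ``On the recognition problem for limits of entropy functions,'' arXiv:2509.06302, 2025.
\bibitem{GL} W. T. Gowers and J. Long, ``Partial associativity and rough approximate groups,'' \emph{Geom. Funct. Anal.}, vol. 30, 2020.
\bibitem{Green} B. Green, ``On a conjecture of Gowers and Long,'' \emph{Bull. London Math. Soc.}, vol. 52, 2020.
\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners, and T. Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol. 201, 2025.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 4, 1998.
\bibitem{MMRV} K. Makarychev, Y. Makarychev, A. Romashchenko, and N. Vereshchagin, ``A new class of non-Shannon-type inequalities for entropies,'' \emph{Commun. Inf. Syst.}, vol. 2, 2002.
\bibitem{LE} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 11, 2018.
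\bibitem{LA} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 5, 2021.
\bibitem{Aldous} D. J. Aldous, ``Representations for partially exchangeable arrays of random variables,'' \emph{J. Multivariate Anal.}, vol. 11, 1981.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
\bibitem{LangbergEffros} M. Langberg and M. Effros, ``Network coding: Is zero error always possible?'' in \emph{Proc. Allerton Conf.}, 2011.
\bibitem{NEL} P. Noorzad, M. Effros, and M. Langberg, ``The unbounded benefit of encoder cooperation for the $k$-user MAC,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 5, 2018.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
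\end{thebibliography}
\end{document}
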